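\documentclass{amsart}

\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ws}{\mathrm{W}^*}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sa}{sa}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\begin{document}

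\title{Gluing for optimal couplings in free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary: 46L53; Secondary: 49Q22, 46L52}

\begin{abstract}
Gangbo, Jekel, Nam, and Shlyakhtenko established a Monge-Kantorovich duality for non-commutative laws and deduced from it that every optimal coupling $(X,Y)$ satisfies $\Ws((1-t)X + tY) = \Ws(X,Y)$ for $0 < t < 1$. We give short proofs of both theorems, neither of which depends on the other. The second follows by gluing two copies of the coupling along the interpolant and applying the parallelogram law. The duality follows by taking the indicator function and the support function of one convex set. The only construction needed is the amalgamated free product. The same argument extends the second theorem to almost optimal couplings and to the $L^p$ cost for $1 < p < \infty$.
\end{abstract}

\maketitle

\section{Introduction}

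\subsection{Context and motivation}

Biane and Voiculescu \cite{BV} defined a Wasserstein distance between the laws of tuples in tracial von Neumann algebras. Its optimal couplings were studied by Gangbo, Jekel, Nam, and Shlyakhtenko \cite{GJNS}, whose central results are a Monge-Kantorovich duality and, as a consequence, the fact that each interior point of a displacement interpolation generates the same von Neumann algebra as the two endpoints together. Jekel proved analogs of both results for model-theoretic types \cite[Theorems 1.1 and 1.3]{JekelTypes}, and the recent account in \cite[\S 1.1]{JekelChron} continues to describe the interpolation theorem as a consequence of duality.

The route to that theorem in \cite{GJNS} has several stages. One develops subgradients and a Legendre transform for functions defined on all tracial $\Ws$-algebras at once, proves a biconjugation theorem, and deduces the duality \cite[\S 3.2--3.4]{GJNS}. One then develops inf-convolutions and the regularity theory of semi-concave functions, in order to write each endpoint as a gradient evaluated at the interpolant \cite[\S 4.1--4.3]{GJNS}. Amalgamated free products are used repeatedly along the way.

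We show that each of the two results follows directly from the amalgamated free product, which is also how the triangle inequality was proved in \cite{BV}. In particular, the interpolation theorem needs no duality at all. No result of \cite{GJNS} is used in our proofs.

\subsection{Main results}

A \emph{tracial $\Ws$-algebra} is a von Neumann algebra $\cA$ with a faithful normal tracial state $\tau$, and an \emph{embedding} is a unital trace-preserving $*$-homomorphism. We fix $m \geq 1$ and write $H_{\cA} = L^2(\cA)_{\sa}^m$, a real Hilbert space with inner product $\ip{X,Y} = \sum_j \tau(X_jY_j)$ and norm $\norm{\cdot}$. An embedding $\iota: \cA \to \cB$ induces an isometry $\iota: H_{\cA} \to H_{\cB}$, whose adjoint $\iota^*$ is the conditional expectation.

The \emph{law} of $X \in \cA_{\sa}^m$ is the functional $\lambda_X: p \mapsto \tau(p(X))$ on non-commutative polynomials, and $\Sigma_m$ is the set of all such laws. If $X, Y \in \cA_{\sa}^m$ have laws $\mu$ and $\nu$, then $(\cA,X,Y)$ is called a \emph{coupling} of $\mu$ and $\nu$. Put
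\[
d_W(\mu,\nu) = \inf \norm{X - Y}, \qquad C(\mu,\nu) = \sup \ip{X,Y},
\]
both over all couplings. Since $\norm{X}$ and $\norm{Y}$ are fixed by the laws, a coupling attains the infimum exactly when it attains the supremum, and it is then called \emph{optimal}. In any coupling we may replace $\cA$ by the subalgebra $\Ws(X,Y)$ generated by $X$ and $Y$, so we assume throughout that algebras have separable predual.

The dual problem involves the following classes of functions, introduced in \cite{GJNS}.

\begin{definition}
A \emph{tracial $\Ws$-function} $f$ assigns to each $\cA$ a function $f^{\cA}: H_{\cA} \to (-\infty,\infty]$, in such a way that $f^{\cB} \circ \iota = f^{\cA}$ for all embeddings $\iota: \cA \to \cB$. Its common value on the tuples with law $\mu$ is written $\mu(f)$. It is \emph{$E$-convex} if every $f^{\cA}$ is convex and lower semi-continuous and $f^{\cA} \circ \iota^* \leq f^{\cB}$ for all such $\iota$. A pair $(f,g)$ of tracial $\Ws$-functions is \emph{admissible} if $f^{\cA}(X) + g^{\cA}(Y) \geq \ip{X,Y}$ for all $\cA$ and all $X, Y \in H_{\cA}$.
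\end{definition}

The two theorems that we reprove are \cite[Proposition 1.3]{GJNS} and \cite[Theorem 1.5]{GJNS}.

\begin{theorem} \label{thm:duality}
Let $\mu, \nu \in \Sigma_m$. Every admissible pair satisfies $C(\mu,\nu) \leq \mu(f) + \nu(g)$, and equality holds for some admissible pair of $E$-convex functions. Hence, a coupling $(\cA,X,Y)$ is optimal if and only if $f^{\cA}(X) + g^{\cA}(Y) = \ip{X,Y}$ for some admissible pair, which may be taken $E$-convex. See \S \ref{subsec:potentials}.
\end{theorem}

\begin{theorem} \label{thm:displacement}
If $(\cA,X,Y)$ is an optimal coupling and $0 < t < 1$, then $X_t = (1-t)X + tY$ satisfies $\Ws(X_t) = \Ws(X,Y)$. See \S \ref{sec:displacement}.
\end{theorem}

\subsection{Organization}

\begin{itemize}
\item \S \ref{subsec:classical} describes the classical arguments behind the proofs.
\item \S \ref{sec:background} states the standard facts that we quote and derives the gluing lemma.
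\item \S \ref{sec:duality} proves Theorem \ref{thm:duality} and records its equivalent forms.
\item \S \ref{sec:displacement} proves Theorem \ref{thm:displacement}. It can be read immediately after \S \ref{sec:background}.
\item \S \ref{sec:remarks} treats almost optimal couplings and the $L^p$ cost.
\end{itemize}

\subsection{Motivation from classical probability} \label{subsec:classical}

In an optimal transport on $\R^m$, two particles cannot meet at an intermediate time with different velocities. If they did, they could exchange destinations, and straightening the two broken paths would lower the cost. Thus, the velocity $Y - X$ is a function of the position $X_t$. This idea goes back to Monge; see \cite{McCann} and \cite[Chapters 7--8]{Villani}. The version closest to ours is \cite[Lemma 7.2.1]{AGS}, where transport plans are glued at the intermediate time and strict convexity of the norm is invoked. Our proof of Theorem \ref{thm:displacement} adapts that argument. Although there are no particles in the non-commutative setting, one can still test whether the velocity is a function of $X_t$, by asking whether its two copies coincide in the free product of $\cA$ with itself over $\Ws(X_t)$.

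For the duality, the classical model is the maximal correlation functional $Y \mapsto \sup_{X \sim \mu} \mathbb{E} \ip{X,Y}$ of \cite{Ruschendorf,EGH}, which is a support function on the space of random vectors. The pair that we write down is the one obtained in \cite[\S 3.4]{GJNS} by taking two Legendre transforms, and Lemma \ref{lem:invariance} uses amalgamation in the same way as \cite[\S 3.3]{GJNS}. The simplification here is that both functions are described by a single convex set, so that their properties can be read off without any theory of Legendre transforms.

\section{Background on tracial $\Ws$-algebras} \label{sec:background}

We quote three standard facts. For the first two, see \cite[Chapters 2 and 9]{AP}. The third is the existence of the amalgamated free product; see \cite{Voiculescu}, \cite[\S 3]{Popa}, and \cite[\S 4.7]{BO}.

\begin{enumerate}[(F1)]
\item An embedding $\iota: \cA \to \cB$ extends to an isometry of $L^2$ spaces, so $\iota^*\iota = \id$. The adjoint $\iota^*$ maps $\cB$ into $\cA$ and commutes with the $*$-operation, and $\iota\iota^*$ is the trace-preserving conditional expectation onto $\iota(\cA)$.
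\item If $Y \in \cA_{\sa}^m$ and $Y' \in \cB_{\sa}^m$ have the same law, then some embedding $\Ws(Y) \to \cB$ sends $Y$ to $Y'$.
\item Given embeddings $\iota_k: \cB \to \cA_k$ for $k = 1,2$, there are a tracial $\Ws$-algebra $\cM$ and embeddings $\rho_k: \cA_k \to \cM$ with $\rho_1\iota_1 = \rho_2\iota_2$, such that $\tau(\rho_{k_1}(a_1) \cdots \rho_{k_n}(a_n)) = 0$ whenever $n \geq 1$, consecutive indices $k_i$ differ, and $a_i \in \cA_{k_i}$ satisfies $\iota_{k_i}^*a_i = 0$ for each $i$.
\end{enumerate}

Of the freeness condition in (F3), we need only the case $n = 2$, in the following well-known form.

\begin{lemma}[Gluing] \label{lem:gluing}
Given embeddings $\iota_k: \cB \to \cA_k$ for $k = 1,2$, there are embeddings $\rho_k: \cA_k \to \cM$ with
\[
\rho_1 \iota_1 = \rho_2 \iota_2, \qquad \rho_1^* \rho_2 = \iota_1 \iota_2^*.
\]
\end{lemma}

\begin{proof}
Take $\rho_1$ and $\rho_2$ from (F3). For $a_k \in \cA_k$, write $a_k = \iota_k b_k + c_k$, where $b_k = \iota_k^* a_k$ and $\iota_k^* c_k = 0$. Then $\rho_1 c_1$ and $\rho_2 c_2$ are orthogonal to the common image of $\cB$, and by (F3) they are orthogonal to each other. Therefore, $\ip{\rho_1 a_1, \rho_2 a_2} = \ip{b_1,b_2} = \ip{a_1, \iota_1\iota_2^* a_2}$.
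\end{proof}

\section{Duality for $L^2$ optimal couplings} \label{sec:duality}

\subsection{The optimal pair} \label{subsec:potentials}

Fix $\mu \in \Sigma_m$. For each $\cA$, let $K_{\cA} \subseteq H_{\cA}$ be the closed convex hull of
\[
S_{\cA} = \{ \kappa^* Z \mid \kappa: \cA \to \cC \text{ an embedding}, \ Z \in \cC_{\sa}^m, \ \lambda_Z = \mu \}.
\]
This set is bounded because $\kappa^*$ is a contraction. It is nonempty because $\cC$ can be the tensor product of $\cA$ with an algebra realizing $\mu$.

\begin{lemma} \label{lem:invariance}
For every embedding $\iota: \cA \to \cB$, we have $\iota^* K_{\cB} \subseteq K_{\cA}$ and $\iota K_{\cA} \subseteq K_{\cB}$.
\end{lemma}

\begin{proof}
Since $\iota$ and $\iota^*$ are bounded and linear, it suffices to prove the inclusions for $S$ in place of $K$. The first holds because $\iota^* \kappa^* Z = (\kappa\iota)^* Z$. For the second, given $\kappa^* Z \in S_{\cA}$, apply Lemma \ref{lem:gluing} to $\iota$ and $\kappa$. Then $\iota \kappa^* Z = \rho_1^*(\rho_2 Z)$, and $\rho_2 Z$ has law $\mu$.
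\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Evaluating an admissible pair on a coupling gives $\ip{X,Y} \leq \mu(f) + \nu(g)$, which proves the inequality. To attain equality, let
\begin{equation} \label{eq:pair}
f^{\cA}(X) = \begin{cases} 0, & X \in K_{\cA}, \\ \infty, & X \notin K_{\cA}, \end{cases}
\qquad\qquad
g^{\cA}(Y) = \sup_{X \in K_{\cA}} \ip{X,Y}.
\end{equation}
These functions are convex and lower semi-continuous, and $f^{\cA}(X) + g^{\cA}(Y) \geq \ip{X,Y}$. If $T$ is an embedding or the adjoint of an embedding, then so is $T^*$. Omitting the names of the algebras, we get from Lemma \ref{lem:invariance} that
\[
f(TX) \leq f(X), \qquad g(TY) = \sup_{X \in K} \ip{T^*X,Y} \leq g(Y).
\]
In particular, $f(X) = f(\iota^*\iota X) \leq f(\iota X) \leq f(X)$, and likewise for $g$. Thus, $(f,g)$ is an admissible pair of $E$-convex tracial $\Ws$-functions.

Taking $\kappa = \id$ shows that $\mu(f) = 0$. Now let $\lambda_Y = \nu$ and $\cA = \Ws(Y)$. As $\kappa$ and $Z$ vary in the definition of $S_{\cA}$, the triple $(\cC,Z,\kappa Y)$ runs over all couplings of $\mu$ and $\nu$, by (F2). Hence,
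\[
\nu(g) = \sup_{\kappa,Z} \ip{\kappa^*Z,Y} = \sup_{\kappa,Z} \ip{Z,\kappa Y} = C(\mu,\nu). \qedhere
\]
\end{proof}

\subsection{Legendre transforms and subgradients}

In \cite[\S 3.4]{GJNS}, the duality is also phrased using subgradients and the Legendre transform
\[
\cL h^{\cA}(Y) = \sup \{ \ip{Z,\kappa Y} - h^{\cC}(Z) \mid \kappa: \cA \to \cC \text{ an embedding}, \ Z \in H_{\cC} \}.
\]
For completeness, we deduce those forms too. They are not used later.

\begin{corollary}
Let $(\cA,X,Y)$ be a coupling of $\mu$ and $\nu$, and let $h$ range over the tracial $\Ws$-functions with $\mu(h) < \infty$. Then $C(\mu,\nu) = \min_h \, (\mu(h) + \cL h^{\cA}(Y))$, and an $E$-convex $h$ attains the minimum. Moreover, the following are equivalent:
\begin{enumerate}[(1)]
\item The coupling is optimal.
\item $h^{\cA}(X) + \cL h^{\cA}(Y) = \ip{X,Y}$ for some $h$, or equivalently for some $E$-convex $h$.
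\item For some $E$-convex $h$, we have $h^{\cA}(X') \geq h^{\cA}(X) + \ip{X'-X,Y}$ for all $X' \in H_{\cA}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f$ and $g$ be given by \eqref{eq:pair}. Restricting the supremum to tuples $Z$ of law $\mu$ gives $\mu(h) + \cL h^{\cA}(Y) \geq g^{\cA}(Y) = C(\mu,\nu)$. Equality holds for $h = f$, since $\cL f^{\cA}(Y) = \sup_\kappa g^{\cC}(\kappa Y) = g^{\cA}(Y)$. This proves the first claim and (1) $\iff$ (2).

(1) $\implies$ (3). Here $f^{\cA}(X) = 0$ and $g^{\cA}(Y) = \ip{X,Y}$, so admissibility gives (3) with $h = f$.

(3) $\implies$ (1). For $\kappa^*Z \in S_{\cA}$, we have $\ip{\kappa^*Z - X,Y} \leq h^{\cA}(\kappa^*Z) - \mu(h) \leq h^{\cC}(Z) - \mu(h) = 0$. Therefore, $C(\mu,\nu) = g^{\cA}(Y) \leq \ip{X,Y}$.
\end{proof}

\section{The displacement interpolation} \label{sec:displacement}

\begin{proof}[Proof of Theorem \ref{thm:displacement}]
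Let $\cB = \Ws(X_t)$, and let $E$ be the conditional expectation of $\cA$ onto $\cB$. Lemma \ref{lem:gluing}, applied to two copies of the inclusion $\cB \subseteq \cA$, gives embeddings $\rho_1, \rho_2: \cA \to \cM$ with $\rho_1 X_t = \rho_2 X_t$ and $\rho_1^*\rho_2 = E$. Put $V = Y - X$, so that $X = X_t - tV$ and $Y = X_t + (1-t)V$. Then
\begin{equation} \label{eq:switch}
\rho_2 Y - \rho_1 X = t \rho_1 V + (1-t) \rho_2 V.
\end{equation}
Since $(\cM,\rho_1X,\rho_2Y)$ is a coupling of $\lambda_X$ and $\lambda_Y$, expanding the square yields
\begin{equation} \label{eq:gain}
d_W(\lambda_X,\lambda_Y)^2 \leq \norm{t \rho_1 V + (1-t) \rho_2 V}^2 = \norm{V}^2 - t(1-t) \norm{\rho_1 V - \rho_2 V}^2.
\end{equation}
By optimality, the left-hand side equals $\norm{V}^2$, so $\rho_1 V = \rho_2 V$. Applying $\rho_1^*$ gives $V = EV \in \cB^m$. Hence, $X, Y \in \cB^m$, that is, $\Ws(X,Y) \subseteq \Ws(X_t)$. The opposite inclusion holds by the definition of $X_t$.
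\end{proof}

\section{Further remarks} \label{sec:remarks}

\subsection{Almost optimal couplings}

Optimality was not used to derive \eqref{eq:gain}, so the same inequality gives a quantitative form of Theorem \ref{thm:displacement}.

\begin{proposition}
Let $(\cA,X,Y)$ be any coupling of $\mu$ and $\nu$, and put $\epsilon = \norm{X-Y}^2 - d_W(\mu,\nu)^2$. For $0 < t < 1$, the conditional expectation $E$ onto $\Ws(X_t)$ satisfies
\[
\norm{X - EX}^2 \leq \frac{t}{2(1-t)}\,\epsilon, \qquad \norm{Y - EY}^2 \leq \frac{1-t}{2t}\,\epsilon.
\]
\end{proposition}

\begin{proof}
We have $\norm{\rho_1V - \rho_2V}^2 = 2\norm{V}^2 - 2\ip{V,EV} = 2\norm{V - EV}^2$, so \eqref{eq:gain} reads $2t(1-t)\norm{V - EV}^2 \leq \epsilon$. It remains to note that $X - EX = -t(V - EV)$ and $Y - EY = (1-t)(V - EV)$.
\end{proof}

\subsection{Couplings for $L^p$ variables}

For $X \in L^p(\cA)_{\sa}^m$, put $\norm{X}_p = (\sum_j \tau(|X_j|^p))^{1/p}$. As in \cite[Appendix A]{GJNS}, the law of $X$ and the algebra $\Ws(X)$ are defined through the bounded tuple $(\arctan X_j)_{j=1}^m$. A coupling is \emph{$L^p$-optimal} if it minimizes $\norm{X - Y}_p$ among all couplings of the same two laws.

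We use the following standard properties of non-commutative $L^p$ spaces; see \cite{PX}. Embeddings extend to $L^p$ isometries that respect functional calculus, and conditional expectations extend to $L^p$ contractions. For a subalgebra $\cB \subseteq \cA$, the tuple $X$ lies in $L^p(\cB)^m$ exactly when $\Ws(X) \subseteq \cB$. Finally, for $1 < p < \infty$, the space $L^p(\cM)$ is uniformly convex \cite[\S 5]{PX}, so the norm $\norm{\cdot}_p$ on tuples is strictly convex.

\begin{proposition}
Let $1 < p < \infty$, and let $X, Y \in L^p(\cA)_{\sa}^m$ form an $L^p$-optimal coupling. Then $\Ws(X_t) = \Ws(X,Y)$ for $0 < t < 1$.
\end{proposition}

\begin{proof}
Define $\cB$, $E$, $\rho_k$, and $V$ as in \S \ref{sec:displacement}. The identities of Lemma \ref{lem:gluing} extend to $L^p$ by density, so \eqref{eq:switch} still holds. By optimality,
\[
\norm{t\rho_1V + (1-t)\rho_2V}_p \geq \norm{V}_p = \norm{\rho_1V}_p = \norm{\rho_2V}_p.
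\]
Strict convexity forces $\rho_1V = \rho_2V$. Thus, $V = EV \in L^p(\cB)^m$, and so $X, Y \in L^p(\cB)^m$.
\end{proof}

\begin{example}
The conclusion fails for $p = 1$. Take $m = 1$, let $X$ be a projection of trace $1/2$, and let $Y = 3 - X$. Since $Y \geq X$, we have $\norm{Y - X}_1 = \tau(Y) - \tau(X)$, which is a lower bound for the cost of every coupling of these laws. So the coupling is $L^1$-optimal, but $X_{1/2} = 3/2$ generates only $\C$.
\end{example}

\end{document}
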